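\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\de}{\partial}
\newcommand{\hh}{\hat h}
\newcommand{\CT}{\mathcal T}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\Large A tau superfield for the Jacobian Super KP hierarchy:\\[3pt]
Sato formula, Darboux transformations and Fay identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
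\end{center}
\bigskip

\noindent{\bf Abstract}.
Falqui, Reina and Zampa wrote the Jacobian super KP hierarchy as a system of conservation laws for four infinite sequences of fields. We show that all these fields are given, through a Sato formula, by one even superfield, and that the hierarchy is equivalent to one Fay identity for it. Earlier formulas expressing the Baker functions through the super tau function require the times of a hierarchy twice as large. Here the only additional variable is the odd coordinate of the superspace. We also show that the whole hierarchy, and not only the bosonic part of its even flows, amounts to the statement that Miwa shifts are Darboux transformations. Finally, we express the superfield of each finite type solution as a single Berezinian.

\section{Introduction}

Among the supersymmetric extensions of the KP hierarchy, the Jacobian one (JSKP) of Mulase and Rabin \cite{Mu,Rab} is the closest to the ordinary theory. Unlike the odd flows of Manin and Radul \cite{MaRad}, its flows supercommute, and they are linear on the Jacobians of super curves. Falqui, Reina and Zampa \cite{FRZ} identified it with a system of conservation laws, which they called HSKP:
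\begin{equation}\label{hskp}
\de_{t_k}\hh=(-1)^k\delta\widehat H^{(k)},\qquad
\hh=\nu+\theta a+\varphi h+\theta\varphi\,\psi .
\end{equation}
Here $\delta=\de_\varphi+\varphi\de_x$, and $\nu,a,h,\psi$ are series in the spectral parameter $z$. They also proved that the even flows, restricted to $\nu=\psi=0$, form the Darboux--KP hierarchy of \cite{MPZ}, and they constructed a class of rational solutions.

In the ordinary theory the conservation laws are solved by one function. With $[z]=(1/z,1/2z^2,\dots)$, Sato's formula \cite{DJKM} gives $h=z+\de_x\log\big(\tau(t-[z])/\tau(t)\big)$, and the hierarchy is equivalent to the differential Fay identity (see \cite{AvM,TT})
\begin{equation}\label{kpfay}
\frac{\tau(t)\,\tau(t-[p]-[q])}{\tau(t-[p])\,\tau(t-[q])}=\frac{h(q)-h(p)}{q-p}.
\end{equation}
As far as we know, no such description of JSKP has been given. A super tau function exists as a Berezinian on the super Grassmannian \cite{Schw,DS}, and tau functions appear in the explicit solutions of \cite{IMM}. Takama \cite{Tak} and Bergvelt and Rabin \cite{BR} recovered the Baker functions from the super tau function, but only after doubling the times, so as to include the flows of Kac and van de Leur \cite{KvL}. Bergvelt and Rabin point out that their formula needs this larger hierarchy even when only the Jacobian flows are of interest. Some extra information is unavoidable, since the Berezinian tau function of the Jacobian times does not determine the solution (Proposition~\ref{sharp}).

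Our main result is that one extra odd variable suffices, and that this variable is the coordinate $\varphi$ already present in \eqref{hskp}. We label Miwa shifts $F\mapsto F^P$ by the divisors $z=p-\pi\theta$ of the spectral superline, that is, by the points $P=(p,\pi)$ of the dual superline of \cite{DRS,BR}. Let $\hh^\sharp$ be the coefficient of $\theta$ in the restriction of $\hh$ to this divisor; it determines $\hh$. We prove that every solution of \eqref{hskp} has an even {\em tau superfield} $\CT=\tau(1+\varphi\rho)$, unique up to a factor independent of the times, such that
\begin{equation}\label{sato}
\hh^\sharp=e^{\pi\varphi}\,\frac{\CT}{\CT^P}.
\end{equation}
Conversely, \eqref{sato} defines a solution if and only if $(\de_{t_1}+\varphi\de_x)\CT=0$ and
\begin{equation}\label{fay}
\frac{\CT^P\,\CT^Q}{\CT\,\CT^{PQ}}
=1+(\de_{t_1}+\varphi\de_x)\frac{B_P-B_Q}{A_Q-A_P}
+\varphi\,\de_{t_1}\frac{B_PB_Q}{A_Q-A_P}.
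\end{equation}
Here $B_P=\pi+\rho^P-\rho$ and $A_P=h(p)+B_P\,\nu(p)$ are explicit expressions in $\CT$. The second involves an integration in $p$, so we also give a version of \eqref{fay} that is free of integrals.

Both formulas rest on an extension of the link with Darboux transformations found in \cite{FRZ}. We show that the full system \eqref{hskp}, with its odd fields and odd flows, says exactly that each Miwa shift acts on $\hh$ as an elementary Darboux transformation. For ordinary and matrix KP this way of writing a hierarchy is known \cite{BK,DMH}, and we borrow the idea. The new feature of the super case is that the two coefficients $(A_P,B_P)$ of the Darboux operator are coordinates on the dual superline, whose super Jacobian is a quotient of tau functions.

The paper is organized as follows. In Section~\ref{sec2} we recall HSKP and introduce the Miwa shifts and the dual coordinates. Section~\ref{sec3} is devoted to the Darboux transformations. In Section~\ref{sec4} we prove \eqref{sato} and \eqref{fay}, derive the version without integrals, and show that two of the ingredients cannot be dropped. In Section~\ref{sec5} we compute $\CT$ for the finite type solutions of \cite{FRZ} and work out an example. All solutions are formal power series in the times.

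\section{HSKP and the dual superline}\label{sec2}

\subsection{The hierarchy}

Let $\Lambda$ be a Grassmann algebra over $\mathbb C$ and let $R=\Lambda[[t_1,t_2,\dots]]$, where $t_k$ has parity $k\bmod 2$. We write $\de_k=\de_{t_k}$, and all derivatives act from the left. The second flow of \eqref{hskp} translates $x$, so we put $x=t_2$. We also put $D=\de_1$. The odd variable $\varphi$ is kept distinct from $t_1$. Set
\[
V=R((z^{-1}))[\theta],\qquad V_+=R[z,\theta],\qquad V_-=z^{-1}R[[z^{-1}]][\theta],
\]
and $e_{2j}=z^j$, $e_{2j+1}=\theta z^j$. Elements of $V$ are written $f=f_0(z)+f_1(z)\theta$. The unknown of \eqref{hskp} is
\[
\hh=H+\varphi K,\qquad H=\nu+a\theta\in\theta+V_-,\qquad K=h+\psi\theta\in z+V_-,
\]
with $H$ odd and $K$ even. The first current is $\widehat H^{(1)}=H$, so the first equation of the hierarchy is $(D+\varphi\de_x)\hh=0$, that is,
\begin{equation}\label{gen}
DH=0,\qquad DK=\de_xH .
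\end{equation}
We call $\hh$ a {\em generator} if \eqref{gen} holds. In that case the operators $\nabla_x=\de_x+K$ and $\nabla_1=D+H$ commute, and $\nabla_1^2=0$. The Fa\`a di Bruno monomials $\nabla_x^j\cdot1$ and $\nabla_x^j\nabla_1\cdot 1$ have leading terms $e_{2j}$ and $e_{2j+1}$. They therefore form a basis of an $R$-module $W$ with
\[
V=W\oplus V_- .
\]
Let $H^{(k)}$ be the unique element of $W$ in $e_k+V_-$. The ring homomorphism $F\mapsto F+\varphi DF$ fixes $H$ and sends $K$ to $\delta\hh$. It follows that the currents of \cite{FRZ} are $\widehat H^{(k)}=H^{(k)}+\varphi DH^{(k)}$, and \eqref{hskp} becomes
\begin{equation}\label{comp}
\de_kH=(-1)^kDH^{(k)},\qquad \de_kK=\de_xH^{(k)} .
\end{equation}

We recall from \cite{FRZ} how wave functions arise. By \eqref{comp}, $\de_j+H^{(j)}$ supercommutes with $\nabla_x$ and $\nabla_1$, so it preserves $W$. Hence $-\de_jH^{(k)}$ is the $V_-$-component of $H^{(j)}H^{(k)}$, and $\de_jH^{(k)}=(-1)^{jk}\de_kH^{(j)}$. Thus there is an even series
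\begin{equation}\label{wave}
w=1+(u+\rho\theta)z^{-1}+O(z^{-2}),
\end{equation}
unique up to a constant factor in $1+V_-$, such that
\[
\Phi=wE,\qquad E=\exp\sum_{k\ge1}t_ke_k,
\]
satisfies $\de_k\Phi=H^{(k)}\Phi$. Conversely, suppose that $\Phi=wE$ has all its derivatives $\de_k\Phi$ in the $R$-span of the $\de_x^j\Phi$ and $\de_x^jD\Phi$. Put $H=D\Phi/\Phi$ and $K=\de_x\Phi/\Phi$. Then $\de_k\Phi/\Phi=H^{(k)}$, and \eqref{comp} follows by cross differentiation. We call such a $\Phi$ a {\em wave function}.

\subsection{Miwa shifts}

Let $P=(p,\pi)$, with $p$ even and $\pi$ odd, and put
\[
\eps_{2k}(P)=\frac1{kp^k}\quad(k\ge1),\qquad
\eps_{2k+1}(P)=\frac{\pi}{p^{k+1}}\quad(k\ge0).
\]
The {\em Miwa shift} of $F$ is
\[
F^P=F\big(t-\eps(P)\big)=\exp\Big(-\sum_k\eps_k(P)\de_k\Big)F .
\]
It does not act on $\varphi$. Summing the series gives
\begin{equation}\label{chi}
E^P=p^{-1}\chi_PE,\qquad \chi_P=p-z-\pi\theta .
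\end{equation}
Each element of $\CS_P=p^{-1}R[\pi][[p^{-1}]]$ is uniquely of the form $\sum_k\eps_k(P)F_k$ with $F_k\in R$. Since $\eps_i\eps_j$ is a scalar multiple of $\eps_{i+j}$, we have
\begin{equation}\label{triang}
F^P-F=\sum_{k\ge1}\eps_k(P)\big(-\de_k+r_k(\de_1,\dots,\de_{k-1})\big)F,
\end{equation}
where the $r_k$ are polynomials without constant term. We use a second point $Q=(q,\kappa)$, and we call an expression {\em symmetric} if it is invariant under $P\leftrightarrow Q$.

\begin{lemma}\label{cocycle}
Let $F_P\in\CS_P$ have definite parity, and suppose that $F_P^Q-F_P$ is symmetric. Then $F_P=f^P-f$ for some $f\in R$ of the same parity, unique up to a constant.
\end{lemma}

\begin{proof}
Write $F_P=\sum_k\eps_k(P)F_k$ and suppose that $F_k=0$ for $k<m$. By symmetry, $F_P^Q-F_P$ contains no $\eps_j(Q)$ with $j<m$. By \eqref{triang} and induction on $j$, we get $\de_jF_P=0$ for $j<m$. The term of $F_P^Q-F_P$ in $\eps_m(P)\eps_m(Q)$ is then $-\eps_m(P)\eps_m(Q)\de_mF_m$. For odd $m$, symmetry forces $\de_mF_m=0$.

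So for either parity of $m$ there is an $f_m\in t_mR$, independent of $t_1,\dots,t_{m-1}$, with $\de_mf_m=-F_m$. The series $F_P-(f_m^P-f_m)$ satisfies the same hypothesis and starts with $\eps_{m+1}(P)$. We iterate and put $f=\sum_m f_m$. The sum converges because a monomial is divisible by finitely many $t_m$. Uniqueness follows from \eqref{triang}.
\end{proof}

\subsection{Dual coordinates}

The restriction of $f\in V$ to the divisor $\chi_P=0$ is
\[
f|_P=f(p-\pi\theta,\theta)=f_0(p)+f^\sharp\theta,\qquad
f^\sharp=f_1(p)-\de_pf_0(p)\,\pi .
\]
The symbol $\sharp$ always refers to the point $P$. This operation is left linear over $R[\varphi]$ and commutes with the $\de_k$. It maps $V_-$ bijectively onto the series in $\CS_P$ that have no term in $\pi/p$. For even $f\in1+V_-$ we have $(\log f)^\sharp=f^\sharp/f_0(p)$.

For an even $A\in p+\CS_P$ and an odd $B\in\pi+\CS_P$, let
\[
J(A,B)=\Ber\frac{\de(A,B)}{\de(p,\pi)}
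=\frac{\de_pA}{\de_\pi B}-\frac{\de_pB\;\de_\pi A}{(\de_\pi B)^2}.
\]
The next lemma is a form of the duality between the points and the divisors of a super curve \cite{DRS,BR}. It holds with $R$ replaced by any supercommutative $\mathbb C$-algebra.

\begin{lemma}\label{dual}
Let $H\in\theta+V_-$ be odd and $K\in z+V_-$ even. There is a unique pair $(A,B)$ as above with $(A-K-BH)|_P=0$, namely
\begin{equation}\label{AB}
B=-K^\sharp/H^\sharp,\qquad A=K_0(p)+BH_0(p).
\end{equation}
The map $(H,K)\mapsto(A,B)$ is bijective, and
\begin{equation}\label{jac}
J(A,B)=H^\sharp .
\end{equation}
\end{lemma}

\begin{proof}
The two components of $(A-K-BH)|_P=0$ are the equations \eqref{AB}. We have $\de_\pi H^\sharp=\de_pH_0$ and $\de_\pi K^\sharp=-\de_pK_0$. Applying $\de_\pi$ to $K^\sharp+BH^\sharp=0$ gives
\[
\de_\pi B\;H^\sharp=\de_pK_0+B\,\de_pH_0=\de_pA-\de_pB\;H_0 .
\]
Since $\de_\pi A=\de_\pi B\;H_0$, this is \eqref{jac}. It also shows that $(A,B)$ determines $H_0$, $K_0$, $H^\sharp$ and $K^\sharp$, so the map is injective.

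Given any $(A,B)$, put $H_0=\de_\pi A/\de_\pi B$ and $K_0=A-BH_0$. Both are independent of $\pi$. With $J=J(A,B)$ we have $\de_\pi B\;J=\de_pK_0+B\,\de_pH_0$. Applying $\de_\pi$ gives $\de_\pi J=\de_pH_0$, and then $\de_\pi(-BJ)=-\de_pK_0$. So $J=H^\sharp$ and $-BJ=K^\sharp$ for suitable series $H_1\in1+O(z^{-1})$ and $K_1\in O(z^{-1})$.
\end{proof}

We call $A=A_P$ and $B=B_P$ the {\em dual coordinates} of $\hh=H+\varphi K$. By \eqref{AB},
\begin{equation}\label{hsharp}
\hh^\sharp=H^\sharp(1-\varphi B_P).
\end{equation}

\section{HSKP and Darboux transformations}\label{sec3}

\subsection{Elementary transformations}

Let $\hh$ be a generator, not necessarily a solution. The difference $A_Q-K-B_QH-\chi_Q$ is a power series in $z^{-1}$ and $q^{-1}$ that vanishes at $z=\tilde q$, where $\tilde q=q-\kappa\theta$. It is therefore divisible by $z^{-1}-\tilde q^{-1}=\chi_Q/(z\tilde q)$, and
\begin{equation}\label{g}
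A_Q-K-B_QH=\chi_Q\,g_Q,\qquad
g_Q\in1+z^{-1}q^{-1}R[\theta,\kappa][[z^{-1},q^{-1}]].
\end{equation}

\begin{definition}
The {\em Darboux transform} of $\hh$ at $Q$ is $\hh'=H'+\varphi K'$, where
\[
H'=H+D\log g_Q,\qquad K'=K+\de_x\log g_Q .
\]
The associated {\em Darboux operator} is $L_Q=A_Q-\de_x-B_QD$.
\end{definition}

This is a transformation of the form $\hh\mapsto\hh+\delta\hat p/\hat p$ considered in \cite{FRZ}, with $\hat p=g_Q+\varphi Dg_Q$. The series $\hh'$ is a generator with coefficients in $R[\kappa][[q^{-1}]]$. We denote by $A'_P$, $B'_P$, $g'_P$ and $L'_P$ the objects attached to it at the point $P$.

\begin{lemma}\label{perm}
The series $g'_Pg_Q$ and the operator $L'_PL_Q$ are symmetric. In particular, the following are symmetric:
\begin{equation}\label{three}
A'_P+A_Q,\qquad B'_P+B_Q,\qquad
B_QA'_P+(A_Q-DB_Q)B'_P-\de_xB_Q .
\end{equation}
\end{lemma}

\begin{proof}
For an operator $L$ in $\de_x$ and $D$, let $L(\nabla)$ be obtained by substituting $\nabla_x$ and $\nabla_1$. Then $L_Q(\nabla)\cdot1=\chi_Qg_Q$. Also $\nabla\circ g_Q=g_Q\circ\nabla'$, where $\nabla'$ refers to $\hh'$. Hence
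\[
(L'_PL_Q)(\nabla)\cdot1=\chi_P\chi_Q\,g'_Pg_Q ,
\]
and the coefficients of this series in $p,q,\pi,\kappa$ lie in $W$.

Let $y$ be the difference between $g'_Pg_Q$ and its image under $P\leftrightarrow Q$. The coefficients of $y$ lie in $V_-$, and those of $\chi_P\chi_Qy$ lie in $W$. Now $\chi_P\chi_Q/(pq)$ is $1$ plus terms of positive degree in $p^{-1},q^{-1}$. So the part of $y$ of lowest degree in $p^{-1},q^{-1}$ has coefficients in $W\cap V_-=0$, and $y=0$. The Fa\`a di Bruno monomials are independent, so $L'_PL_Q$ is symmetric too. Up to sign, the expressions \eqref{three} are its coefficients of $\de_x$, $\de_xD$ and $D$.
\end{proof}

From now on we write
\[
\alpha=A_Q-A_P,\qquad\beta=B_P-B_Q,\qquad\gamma=\beta/\alpha .
\]
The series $\alpha$ is $q-p$ times a unit of $R[[p^{-1},q^{-1}]]$, plus a nilpotent. Identities involving $1/\alpha$ are understood after inverting $p^{-1}$, $q^{-1}$ and $p^{-1}-q^{-1}$, which are not zero divisors. Note that $\gamma$ is symmetric.

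\begin{lemma}\label{sharpD}
For every generator we have $H'^\sharp=H^\sharp(1+D\gamma)$ and
\begin{equation}\label{Xi}
\frac{\hh'^\sharp}{\hh^\sharp}=1+(D+\varphi\de_x)\gamma+\varphi D\frac{B_PB_Q}{\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{AB},
\[
(A_Q-K-B_QH)|_P=\alpha+\beta H_0(p)+\beta H^\sharp\theta,\qquad
\chi_Q|_P=q-p+(\pi-\kappa)\theta .
\]
Since $\beta^2=0$, it follows that $(\log g_Q)^\sharp=\gamma H^\sharp-(\pi-\kappa)/(q-p)$. Hence
\[
\hh'^\sharp-\hh^\sharp=(D+\varphi\de_x)(\gamma H^\sharp).
\]
By \eqref{gen} and \eqref{AB}, $DH^\sharp=0$ and $\de_xH^\sharp=DK^\sharp=-H^\sharp DB_P$. Setting $\varphi=0$ gives the first claim. Dividing by \eqref{hsharp} gives
\[
\hh'^\sharp/\hh^\sharp=1+D\gamma+\varphi\,(\de_x\gamma+B_PD\gamma-\gamma DB_P).
\]
The last two terms in the bracket add up to $D(\gamma B_P)$, and $\gamma B_P=B_PB_Q/\alpha$.
\end{proof}

\subsection{Miwa shifts as Darboux transformations}

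\begin{theorem}\label{darboux}
A generator $\hh$ solves HSKP if and only if its Miwa shift equals its Darboux transform, $\hh^Q=\hh'$. In this case $q\,\Phi^Q=L_Q\Phi$, and the dual coordinates are
\begin{equation}\label{pot}
A_Q=q+u-u^Q,\qquad B_Q=\kappa+\rho^Q-\rho,
\end{equation}
where $u$ and $\rho$ are the coefficients in \eqref{wave}.
\end{theorem}

\begin{proof}
Let $\hh$ be a solution. The module $W\Phi$ is stable under all the $\de_k$, so the coefficients in $q,\kappa$ of $q\Phi^Q/\Phi=\chi_Qw^Q/w$ lie in $W$. By \eqref{wave}, this series is congruent modulo $V_-$ to
\[
(q+u-u^Q)-K-(\kappa+\rho^Q-\rho)H .
\]
The two are equal, because $W\cap V_-=0$. The first vanishes on the divisor $\chi_Q=0$, so Lemma~\ref{dual} gives \eqref{pot}. Thus $g_Q=w^Q/w$, which implies $q\Phi^Q=L_Q\Phi$ and $\hh^Q=\hh'$.

Conversely, let $\hh^Q=\hh'$. The coefficients of $g_P$ are polynomials in those of $\hh$, so $g_P^Q=g'_P$. By Lemma~\ref{perm}, $(\log g_P)^Q-\log g_P$ is symmetric. We apply Lemma~\ref{cocycle} to each coefficient in $z,\theta$ and obtain an even $w\in1+V_-$ with $w^Q=g_Qw$. By \eqref{chi} and \eqref{g}, $\Phi=wE$ satisfies
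\[
q\,\Phi^Q=(A_Q-K-B_QH)\Phi .
\]
The terms of order $q^0$ give $D\Phi=H\Phi$ and $\de_x\Phi=K\Phi$. So $W\Phi$ is the span of the $\de_x^j\Phi$ and $\de_x^jD\Phi$, and it contains all the coefficients of $\Phi^Q$.

Suppose that $\de_j\Phi\in W\Phi$ for $j<k$. Then these $\de_j$ preserve $W\Phi$, and the coefficient of $\eps_k(Q)$ in \eqref{triang} shows that $\de_k\Phi\in W\Phi$. By induction, $\Phi$ is a wave function.
\end{proof}

\section{The tau superfield}\label{sec4}

\subsection{The Sato formula and the Fay identity}

An even invertible element of $R[\varphi]$ can be written $\CT=\tau(1+\varphi\rho)$, with $\tau\in R$ even and $\rho\in R$ odd. We call $\CT$ {\em admissible} if $(D+\varphi\de_x)\CT=0$, that is, if
\begin{equation}\label{adm}
D\tau=0,\qquad D\rho=\de_x\log\tau .
\end{equation}
Let $F^{[z]}$ be the Miwa shift at the point $(z,0)$, and let $\Gamma=\sum_{k\ge0}z^{-k-1}\de_{2k+1}$.

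\begin{lemma}\label{admis}
Formula \eqref{sato} is satisfied by some $\hh\in\theta+\varphi z+V_-[\varphi]$ if and only if $\CT$ is admissible. In this case $\hh$ is unique and is a generator, with $H^\sharp=\tau/\tau^P$ and $B_P=\pi+\rho^P-\rho$. Its components are given by
\begin{equation}\label{explicit}
\begin{aligned}
a&=\tau/\tau^{[z]}, &\qquad \de_z\nu&=a\,(\Gamma\log\tau)^{[z]},\\
\psi&=(\rho-\rho^{[z]})\,a, &
\de_zh&=a\,\big(1-(\Gamma\rho)^{[z]}\big)+(\rho-\rho^{[z]})\,\de_z\nu .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The series $e^{\pi\varphi}\CT/\CT^P$ begins with $1+\pi\varphi=(\theta+\varphi z)^\sharp$, and its term in $\pi/p$ is $\pi p^{-1}(D+\varphi\de_x)\log\CT$. The first assertion and the uniqueness follow from the description of $V_-^\sharp$. Since
\begin{equation}\label{split}
e^{\pi\varphi}\,\frac{\CT}{\CT^P}=\frac{\tau}{\tau^P}\,\big(1-\varphi(\pi+\rho^P-\rho)\big),
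\end{equation}
comparison with \eqref{hsharp} gives $H^\sharp$ and $B_P$. By \eqref{adm}, $DH^\sharp=0$ and $DK^\sharp=-H^\sharp DB_P=\de_xH^\sharp$, so $\hh$ is a generator.

Finally, $H^\sharp=a+\pi\de_p\nu$ and $K^\sharp=\psi-\pi\de_ph$, while $F^P=(F-\pi\Gamma F)^{[z]}$ at $z=p$. Expanding $H^\sharp=\tau/\tau^P$ and $K^\sharp=-B_PH^\sharp$ in $\pi$ gives \eqref{explicit}.
\end{proof}

The series $\nu$ and $h-z$ have no constant term, so \eqref{explicit} determines them. Their coefficients, and those of $a$ and $\psi$, are differential polynomials in $\log\tau$ and $\rho$. The coefficients of $z^{-1}$ are
\begin{equation}\label{first}
\begin{gathered}
a_1=\de_x\log\tau,\qquad \nu_1=-\de_3\log\tau,\qquad \psi_1=\de_x\rho,\\
h_1=\de_3\rho-\tfrac12\big(\de_4\log\tau+\de_x^2\log\tau-(\de_x\log\tau)^2\big).
\end{gathered}
\end{equation}
In particular $A_P=h(p)+B_P\nu(p)$ is an explicit expression in $\CT$, and \eqref{fay} is a closed equation for $\CT$.

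\begin{theorem}\label{main}
\begin{itemize}
\item[i.] Every solution of HSKP is given by \eqref{sato} for an admissible $\CT$, which is unique up to an even invertible factor in $\Lambda[\varphi]$. One can take for $\rho$ the coefficient in \eqref{wave}.
\item[ii.] The generator defined by an admissible $\CT$ solves HSKP if and only if $\CT$ satisfies the Fay identity \eqref{fay}.
\end{itemize}
Thus the solutions of HSKP correspond bijectively to the admissible solutions of \eqref{fay} with $\CT|_{t=0}=1$.
\end{theorem}

\begin{proof}
i. By Theorem~\ref{darboux} and Lemma~\ref{sharpD},
\[
(H^\sharp)^Q/H^\sharp=1+D\gamma ,
\]
which is symmetric. Lemma~\ref{cocycle}, applied to $-\log H^\sharp$, gives an even invertible $\tau$ with $H^\sharp=\tau/\tau^P$. Take $\rho$ from \eqref{wave}. Then \eqref{hsharp}, \eqref{pot} and \eqref{split} give \eqref{sato}, and $\CT$ is admissible by Lemma~\ref{admis}. The quotient of two such superfields is invariant under the Miwa shift, so it is independent of the times by \eqref{triang}.

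ii. By \eqref{sato}, the left side of \eqref{fay} is $(\hh^Q)^\sharp/\hh^\sharp$. By \eqref{Xi}, its right side is $\hh'^\sharp/\hh^\sharp$. Since $\sharp$ is injective on $V_-$, the identity is equivalent to $\hh^Q=\hh'$. We conclude by Theorem~\ref{darboux}.
\end{proof}

Since $\CT$ determines $\hh$, it also determines all the currents, and the wave function up to a constant factor in $1+V_-$.

\begin{remark}
Take $\Lambda=\mathbb C$ and set $\varphi$, $\pi$, $\kappa$ and the odd times to zero after computing the derivatives in \eqref{fay}. With $\tilde h=h+\de_xa/a$, the identity becomes
\[
\frac{\tau^P\tau^Q}{\tau\,\tau^{PQ}}=\frac{\tilde h(q)-\tilde h(p)}{h(q)-h(p)} .
\]
This is the quotient of the identities \eqref{kpfay} for $\tilde h$ and $h$, the two KP solutions that make up the Darboux--KP sector found in \cite{FRZ}.
\end{remark}

\subsection{A version without integrals}

The integration in \eqref{explicit} can be avoided by keeping the potential $u$ as an auxiliary unknown. For a solution, the symmetry of $L_P^QL_Q$ gives one even and one odd equation for $(u,\rho)$, as in the matrix KP theory \cite{BK,DMH}. We now show that the odd equation alone characterizes the solutions, provided the Jacobian \eqref{jac} is a quotient of tau functions.

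\begin{theorem}\label{local}
Let $\tau\in R$ be even and invertible, $u\in R$ even and $\rho\in R$ odd. Put $A_P=p+u-u^P$ and $B_P=\pi+\rho^P-\rho$. Suppose that
\begin{equation}\label{J}
\Ber\frac{\de(A_P,B_P)}{\de(p,\pi)}=\frac{\tau}{\tau^P}
\end{equation}
and that
\begin{equation}\label{F}
B_QA_P^Q+(A_Q-DB_Q)B_P^Q-\de_xB_Q\quad\mbox{is symmetric.}
\end{equation}
Then $\tau(1+\varphi\rho)$ is the tau superfield of a solution of HSKP with dual coordinates $A_P,B_P$. Every solution arises in this way.
\end{theorem}

\begin{proof}
For a solution, the dual coordinates have the stated form by \eqref{pot}. Equation \eqref{J} is \eqref{jac}, and \eqref{F} follows from \eqref{three}, because $A_P^Q=A'_P$ and $B_P^Q=B'_P$.

Now assume \eqref{J} and \eqref{F}. Let $\hh$ be the series with dual coordinates $A_P,B_P$. By \eqref{jac}, \eqref{hsharp} and \eqref{split} it satisfies \eqref{sato}, so it is a generator by Lemma~\ref{admis}. Put
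\[
\fa=A_P^Q-A'_P,\qquad \fb=B_P^Q-B'_P,\qquad
\fc=\frac{\tau^P\tau^Q}{\tau\,\tau^{PQ}}-1-D\gamma .
\]
By Lemma~\ref{dual} and Theorem~\ref{darboux}, it suffices to prove that $\fa=\fb=0$.

{\em Step 1: two equations for the defects.} The sums $A_P^Q+A_Q=p+q+u-u^{PQ}$ and $B_P^Q+B_Q=\pi+\kappa+\rho^{PQ}-\rho$ are symmetric. By Lemma~\ref{perm}, so are $\fa$ and $\fb$. They are power series in $p^{-1},q^{-1}$ divisible by $p^{-1}$, and hence also by $q^{-1}$. The series $\fc$ is symmetric as well.

Subtracting the last expression in \eqref{three} from \eqref{F}, we see that $B_Q\fa+(A_Q-DB_Q)\fb$ is symmetric. This means that
\begin{equation}\label{d1}
(\alpha+D\beta)\,\fb=\beta\,\fa .
\end{equation}
The shift of \eqref{J} by $Q$, together with \eqref{jac} for $\hh'$ and Lemma~\ref{sharpD}, gives
\begin{equation}\label{d2}
J(A'_P+\fa,B'_P+\fb)-J(A'_P,B'_P)=H^\sharp\,\fc .
\end{equation}

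{\em Step 2: leading terms.} Give weight $2$ to $p^{-1}$ and $q^{-1}$, weight $-1$ to $\pi$ and $\kappa$, and weight $0$ to $R$. Suppose that $(\fa,\fb)\neq(0,0)$. Let $n$ be the least integer such that the component $\bar\fa$ of $\fa$ of weight $n-2$ and the component $\bar\fb$ of $\fb$ of weight $n-1$ are not both zero. Then $n\ge3$.

The series $\beta$, $\alpha+D\beta$, $A'_P$, $B'_P$ and $H^\sharp$ differ from $\pi-\kappa$, $q-p$, $p$, $\pi$ and $1$ by terms of positive weight. The operators $\de_p$ and $\de_\pi$ raise weights by $2$ and $1$. Taking weight $n-3$ in \eqref{d1} and weight $n$ in \eqref{d2}, we find that
\begin{equation}\label{lead}
(q-p)\,\bar\fb=(\pi-\kappa)\,\bar\fa,\qquad
\de_p\bar\fa-\de_\pi\bar\fb\quad\mbox{is symmetric.}
\end{equation}

{\em Step 3: the linear system.} Let $*$ denote the exchange $p\leftrightarrow q$. By symmetry,
\[
\bar\fa=\fa_0+\pi\fa_1+\kappa\fa_1^*+\pi\kappa\,\fa_2,\qquad
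\bar\fb=\fb_0+\pi\fb_1+\kappa\fb_1^*+\pi\kappa\,\fb_2 .
\]
The coefficients lie in $p^{-1}q^{-1}R[p^{-1},q^{-1}]$. Those with index $0$ are invariant under $*$, and those with index $2$ change sign. The first condition in \eqref{lead} gives
\[
\fb_0=0,\qquad(q-p)\fb_1=\fa_0,\qquad(q-p)\fb_2=\fa_1+\fa_1^* .
\]
In particular $\fb_1^*=-\fb_1$. Put $\eth=\de_p-\de_q$. Since
\[
\de_p\bar\fa-\de_\pi\bar\fb=(\de_p\fa_0-\fb_1)+\pi\,\de_p\fa_1+\kappa(\de_p\fa_1^*-\fb_2)+\pi\kappa\,\de_p\fa_2,
\]
the second condition gives
\[
\eth\fa_0=2\fb_1,\qquad \eth\fa_1^*=\fb_2,\qquad \eth\fa_2=0 .
\]

We claim that, for any $\lambda\in\mathbb C$, the equation $(q-p)\eth y=\lambda y$ has no nonzero solution $y\in p^{-1}q^{-1}R[p^{-1},q^{-1}]$. Indeed, let $p^{-i}y_i(q)$ be the term of $y$ with the largest $i\ge1$. The coefficient of $p^{-i-1}$ is $-iqy_i$ on the left and $0$ on the right.

The claim gives $\fa_2=0$. Since $(q-p)\eth\fa_0=2\fa_0$, it also gives $\fa_0=\fb_1=0$. Next, $\fb_2^*=-\fb_2$ reads $\eth(\fa_1-\fa_1^*)=0$, so $\fa_1^*=\fa_1$. Then $(q-p)\eth\fa_1=2\fa_1$, so $\fa_1=\fb_2=0$. Thus $\bar\fa=\bar\fb=0$, contrary to the choice of $n$.
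\end{proof}

\subsection{What cannot be dropped}

\begin{proposition}\label{sharp}
\begin{itemize}
\item[i.] Two solutions have the same $\tau=\CT|_{\varphi=0}$, up to a constant factor, if and only if they have the same $\nu$ and $a$. Every solution $h$ of ordinary KP extends to a solution of HSKP with $\tau=1$. Thus $\tau$ alone does not determine the solution.
\item[ii.] Condition \eqref{J} cannot be omitted from Theorem~\ref{local}.
\end{itemize}
\end{proposition}

\begin{proof}
i. The first statement follows from $H^\sharp=\tau/\tau^P$. Let $\Phi_0(T_1,T_2,\dots;z)$ be a KP wave function. Substitute $T_k=t_{2k}+t_{2k+1}\theta$ and put $\Phi=e^{t_1\theta}\Phi_0$. Then $D\Phi=\theta\Phi$ and $\de_{2k+1}\Phi=\theta\,\de_{2k}\Phi$. By the KP equations, $\de_{2k}\Phi$ is a combination of the $\de_x^j\Phi$ with coefficients in $R[\theta]$. Since $\theta\,\de_x^j\Phi=\de_x^jD\Phi$, it follows that $\Phi$ is a wave function of HSKP. It has $H=\theta$, so $\tau=1$.

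ii. Take $u=t_3t_5$ and $\rho=0$. Condition \eqref{F} reduces to
\[
(\pi-\kappa)(u^{PQ}-u^P-u^Q+u)=0 .
\]
This holds because the second factor is a multiple of $\pi\kappa$. On the other hand,
\[
J(A_P,B_P)=1+\pi\,(3t_3p^{-4}-2t_5p^{-3}).
\]
If this were $\tau/\tau^P$, then $\tau$ would be independent of the even times and $\de_5\log\tau=-2t_5$. That is impossible, since $\de_5^2=0$. So $A_P,B_P$ are not the dual coordinates of a solution.
\end{proof}

\section{Finite type solutions}\label{sec5}

\subsection{A Berezinian formula}

The rational solutions of \cite{FRZ} come from graded $\Lambda$-submodules $\CW$ of $\Lambda((z^{-1}))[\theta]$ that are complementary to the series of negative order in $z$ and satisfy
\[
z^n\Lambda[z,\theta]\subset\CW\subset z^{-n}\Lambda[z,\theta]
\]
for some $n\ge1$. Consider the free $R$-module of finite rank
\[
M=z^{-n}V_+/z^nV_+=M_+\oplus M_- ,
\]
where $M_+=V_+/z^nV_+$ and $M_-$ is spanned by the negative powers of $z$. Let $\pr_+$ be the projection onto $M_+$. Multiplication by $E$, a power series in $z$, acts on $M$. The module $\CW$ spans a submodule $U\subset M$, and we denote by $\iota:M_+\to U$ the inverse of $\pr_+|_U$. The map $X=\pr_+E^{-1}\iota$ is the identity at $t=0$, so it is invertible. We can therefore write
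\[
E^{-1}\iota=(1+Y)X,\qquad Y:M_+\to M_- .
\]
Finally, let $N$ be the even left linear map of $M[\varphi]$ given by $N(f_0+f_1\theta)=f_1\varphi z$.

\begin{theorem}\label{ber}
Let $w=1+Y(1)$. Then $wE$ is a wave function, and the tau superfield of the corresponding solution is
\[
\CT=\Ber\big(\pr_+(1-N)E^{-1}\iota\big).
\]
In particular $\tau=\Ber X$ is the Berezinian tau function of $\CW$.
\end{theorem}

\begin{proof}
Let $W(t)\subset z^{-n}V_+$ be the preimage of $E^{-1}U$. It is complementary to $V_-$ in $V$, it is stable under all the $\de_k+e_k$, and it contains $w$. The elements $(\de_x+z)^jw$ and $(\de_x+z)^j(D+\theta)w$ lie in $W(t)$ and span a complement of $V_-$, so they span $W(t)$. Hence $wE$ is a wave function. Moreover $(1+Y)\theta=(D+\theta)w=wH$.

We compute the shift of $\Ber X$ by the method used for ordinary KP in \cite{SW}. Let $c=\chi_P/p$. By \eqref{chi},
\[
X^P=\pr_+c^{-1}(1+Y)X=c^{-1}(1+c\pr_+c^{-1}Y)X .
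\]
Multiplication by $c$ is unipotent on $M_+$, so its Berezinian is $1$. For $f\in M_-$, the difference $f-f|_P$ is $\chi_P$ times an element of $M_-$. Therefore $c\pr_+c^{-1}f=f|_P$.

So the map $1+c\pr_+c^{-1}Y$ preserves the span of $1$ and $\theta$, and it induces the identity on the quotient. On this span it sends $1\mapsto w|_P$ and $\theta\mapsto w|_P\,(H_0(p)+H^\sharp\theta)$. Multiplication by the even element $w|_P$ is triangular with equal diagonal entries, so its Berezinian is $1$. The remaining factor has Berezinian $1/H^\sharp$. Thus $\Ber X^P/\Ber X=1/H^\sharp$, and we may take $\tau=\Ber X$.

Finally, since $\varphi^2=0$,
\[
\Ber\big(\pr_+(1-N)(1+Y)\big)=1-\str N|_{M_+}-\str(\pr_+NY).
\]
The map $N$ has no diagonal entries. The image of $\pr_+NY$ consists of multiples of $1$, and $\pr_+NY(1)=\rho\varphi$ by \eqref{wave}. The right side is therefore $1-\rho\varphi=1+\varphi\rho$.
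\end{proof}

\begin{remark}
Up to sign, $N$ is $\varphi$ times the operator $z\,\de/\de\theta$, which generates one of the additional flows used in \cite{Tak,BR}. Theorems~\ref{main} and~\ref{ber} thus show that, of those infinitely many flows, this single odd one is enough to recover the solution.
\end{remark}

\subsection{An explicit example}

The example worked out in \cite{FRZ} corresponds to the module $\CW$ spanned by $1$, $z+z^{-2}$, the $z^k$ with $k\ge2$, and the $\theta z^k$ with $k\ge0$. Here $n=2$, and the matrix $X$ is block triangular with a unipotent odd block. The determinant of the even block is
\[
\tau=1+\tfrac13x^3-t_6 .
\]
The $\theta$-independent part of $w$ is
\[
w_0=1-\frac{x^2}{\tau z}+\frac{x}{\tau z^2}.
\]
The coefficient of $\theta$ in $wE$ has no pole at $z=0$, so $-w_1$ is the polar part of $(t_1+t_3z)w_0$. Hence $\rho=x(xt_1-t_3)/\tau$, and the whole solution is encoded in the polynomial
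\[
\CT=1+\tfrac13x^3-t_6+\varphi\,x\,(xt_1-t_3).
\]
Formulas \eqref{explicit} and \eqref{first} now give
\[
\nu=0,\qquad a=\frac{\tau}{\tau-x^2z^{-1}+xz^{-2}},\qquad
\psi=(\rho-\rho^{[z]})\,a,\qquad h_1=-\frac{2x}{\tau}+\frac{x^4}{\tau^2}.
\]
The series $a$ is the one found in \cite{FRZ}. The value of $h_1$, computed here from the odd derivative $\de_3\rho$, agrees with $\de_xu$ for $u=-x^2/\tau$.

\end{document}
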